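\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bracket}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Exact approximation order: an elementary proof]{Best approximations and exact approximation order in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a positive non-increasing function with $\psi(s)=o(s^{-\frac{n+1}{n}})$.
Bandi and de Saxc\'e proved that the exactly $\psi$-approximable points of $\R^n$ form a set of the same Hausdorff dimension as the $\psi$-approximable points.
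We give a short elementary proof of this theorem in full generality.
It rests on the fact that a best approximation to a badly approximable point is itself badly approximable by all the other rational points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi\colon\N\to\R_+^*$ be non-increasing, and let $d(x,y)=\norm{x-y}$ be the distance on $\R^n$ given by the supremum norm.
The sets of \emph{$\psi$-approximable} and of \emph{exactly $\psi$-approximable} points are
\begin{align*}
W(\psi) &= \left\{x\in\R^n\ \middle|\ d\left(x,\tfrac{p}{q}\right)<\psi(q)\ \mbox{for infinitely many}\ \tfrac{p}{q}\in\Q^n\right\},\\
E(\psi) &= W(\psi)\setminus\bigcup_{c<1}W(c\psi).
\end{align*}
The size of the first set is governed by the lower order
\[
\lambda_\psi=\liminf_{s\to\infty}\frac{-\log\psi(s)}{\log s}.
\]
Indeed, by results of Jarn\'ik~\cite{jarnik} and Dodson~\cite{dodson}, its Hausdorff dimension is $\frac{n+1}{\lambda_\psi}$ whenever $\lambda_\psi\geq\frac{n+1}{n}$.
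The corresponding problem for $E(\psi)$ goes back to Jarn\'ik~\cite{jarnik} and to Beresnevich, Dickinson and Velani~\cite{bdv}.
It was solved by Bandi and de Saxc\'e~\cite[Theorems~3 and~4]{bs}, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Bandi and de Saxc\'e]
\label{thm:main}
Let $n\geq 1$, and let $\psi\colon\N\to\R_+^*$ be a non-increasing function with $\psi(s)=o(s^{-\frac{n+1}{n}})$.
Then $E(\psi)$ is uncountable, and
\[
\dim_H E(\psi)=\dim_H W(\psi)=\frac{n+1}{\lambda_\psi},
\]
where the last quantity is zero if $\lambda_\psi=+\infty$.
\end{theorem}

For $n=1$, the dimension formula is due to Bugeaud~\cite{bugeaud,bugeaud2} and to Bugeaud and Moreira~\cite{bm}.
In higher dimension, closely related existence statements were proved by Akhunzhanov and Moshchevitin~\cite{am} and by Akhunzhanov~\cite{akh}, and the dimension was computed under stronger decay conditions by Fregoli~\cite{fregoli} and by Tan and Zhou~\cite{tz}.
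Koivusalo, Levesley, Ward and Zhang~\cite{klwz} treated the larger set $W(\psi)\setminus\bigcap_{c>0}W(c\psi)$ when $\psi$ is a power function.

Two recent generalizations also yield parts of Theorem~\ref{thm:main}.
Bandi and Fregoli~\cite{bf} deal with weighted approximation for power functions, using successive minima as in~\cite{bs}.
He, Li and Wang~\cite{hlw} deal with matrices and inhomogeneous approximation, by an averaged counting argument.
In our setting their hypothesis is $\lambda_\psi>\frac{n+1}{n}$, which leaves out functions such as $s^{-\frac{n+1}{n}}/\log(2s)$.

\bigskip
We keep the outline of the construction in~\cite{bs}, which itself builds on~\cite{bugeaud}.
A Cantor set is formed by alternating two operations.
During a long period, one subdivides cubes and uses the simplex lemma to stay away from rational points.
One then selects a rational point $v$ in each cube, of denominator $q$ say, and jumps to a small cube whose distance to $v$ is just below $\psi(q)$.
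The difficulty is to make sure that this jump does not land too close to some other rational point.
In~\cite{bs}, this is achieved by following a diagonal orbit of lattices, estimating its successive minima, and jumping only at times near which $\psi$ is suitably regular.

Here we take for $v$ a best approximation to a badly approximable point of the cube.
By the triangle inequality, $v$ is then badly approximable by \emph{all} other rational points, whatever their denominators (Proposition~\ref{isolated}).
So, apart from those with small denominator, the balls $B(\frac{p'}{q'},\psi(q'))$ with $\frac{p'}{q'}\neq v$ that meet $B(v,\psi(q))$ are much smaller than it, and the ordinary subdivisions that follow the jump avoid them automatically.
Since we compare rational points through the radii of these balls, no regularity of $\psi$ is needed, and a jump can be made at any sufficiently small scale.

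The Dani correspondence, the templates, Minkowski's second theorem and the selection of regular scales (\cite[Lemmas~2 and~3]{bs}, \cite[Lemma~2.1]{hlw}) thus all disappear, and the extreme cases $\lambda_\psi=\frac{n+1}{n}$ and $\lambda_\psi=+\infty$ are covered by the same construction.
The only results used without proof are Dirichlet's theorem and the mass distribution principle.

\section{Badly approximable points}

The function $\psi$ plays no role in this section.
We write $\omega=\frac{n+1}{n}$, and $\bracket{y}=d(y,\Z^n)$ for $y\in\R^n$.
The \emph{height} $H(v)$ of $v\in\Q^n$ is the least integer $q\geq 1$ such that $qv\in\Z^n$.
For $0<\beta\leq 1$, a point $x$ is called \emph{$\beta$-badly approximable} if
\[
d(x,w)\geq\beta H(w)^{-\omega}\quad\mbox{for all}\ w\in\Q^n.
\]

\subsection{Best approximations}

We use Dirichlet's theorem in the following form \cite[Chapter~II]{schmidt}: for every $x\in\R^n$ and every integer $Q\geq 1$, there is an integer $1\leq q\leq Q$ with $\bracket{qx}\leq Q^{-1/n}$.

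Item~\ref{near} below is obtained as in \cite[Lemma~4]{bs}.
Item~\ref{far} is what replaces the geometry of numbers.
The computation behind it is a familiar one in the theory of best approximations, where it serves to estimate the shortest vector of the lattice $\Z^n+\Z v$; see \cite{chevallier,cc}.

\begin{proposition}[Isolated rational points]
\label{isolated}
Let $x\in\R^n$ be $\beta$-badly approximable.
For every integer $Q\geq 1$, there exists $v\in\Q^n$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{near} $H(v)\leq Q$ and $d(x,v)\leq\beta^{-n}Q^{-\omega}$;
\item\label{far} $d(v,w)\geq\frac{\beta}{2}H(w)^{-\omega}$ for every rational point $w\neq v$.
\end{enumerate}
\end{proposition}
\begin{proof}
The assumption on $x$ gives $\bracket{jx}\geq\beta j^{-1/n}$ for all $j\geq 1$.
Choose $q\in\{1,\dots,Q\}$ minimizing $\bracket{qx}$, and let $v=\frac{p}{q}$, where $p\in\Z^n$ and $\norm{qx-p}=\bracket{qx}$.
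By Dirichlet's theorem, $\beta q^{-1/n}\leq\bracket{qx}\leq Q^{-1/n}$.
Hence $q\geq\beta^nQ$ and $d(x,v)=\bracket{qx}/q\leq\beta^{-n}Q^{-\omega}$, which proves~\ref{near}.

Let $w\neq v$ be a rational point of height $h$, and let $j$ be the distance from $h$ to $q\Z$, so that $0\leq j\leq\min(h,\frac{q}{2})$.
If $j=0$, then $hv-hw$ is a non-zero integer vector, and $h\,d(v,w)\geq 1$.
Otherwise, using $hv\equiv\pm jv \pmod{\Z^n}$ and the minimality of $\bracket{qx}$, we get
\[
h\,d(v,w)\geq\bracket{hv}=\bracket{jv}
\geq\bracket{jx}-\frac{j}{q}\bracket{qx}
\geq\frac{1}{2}\bracket{jx}
\geq\frac{\beta}{2}h^{-1/n}.
\]
In both cases, \ref{far} follows on dividing by $h$.
\end{proof}

\subsection{Good cubes}

We now recall the classical construction of badly approximable points by means of the simplex lemma of Davenport and Schmidt; compare \cite[Lemma~4]{ktv} and \cite[Lemma~5]{bs}.

Fix an integer $N\geq 12n$ and set $\kappa=\frac{1}{nN}$.
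From now on, a \emph{cube of level $\ell\geq 0$} is a set $C=N^{-\ell}(a+[0,1]^n)$ with $a\in\Z^n$.
Its side length is denoted by $\abs{C}$, its \emph{children} are the $N^n$ cubes of level $\ell+1$ that it contains, and $3C$ is the set of points at distance at most $\abs{C}$ from $C$.
A child $D$ of $C$ is \emph{good} if
\[
3D\subset C
\qquad\mbox{and}\qquad
\kappa H(w)^{-\omega}\leq\abs{D}\quad\mbox{for all}\ w\in 3D\cap\Q^n.
\]
A \emph{good descendant} of $C$ is a cube obtained from $C$ by passing to a good child a finite number of times, possibly zero.

\begin{lemma}[Many good children]
\label{branching}
At least half of the children of any cube are good.
\end{lemma}
\begin{proof}
Given a cube $C$, let $S$ be the set of $w\in C\cap\Q^n$ such that $\kappa H(w)^{-\omega}>\abs{C}/N$, that is, $H(w)^{-\omega}>n\abs{C}$.
For $w_0,\dots,w_n$ in $S$, the determinant $\Delta$ with rows $(1,w_i)$ is an integer multiple of $\prod_iH(w_i)^{-1}$, whereas
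\[
\abs{\Delta}=\abs{\det(w_1-w_0,\dots,w_n-w_0)}\leq n!\,\abs{C}^n\leq(n\abs{C})^n<\prod_{i=0}^nH(w_i)^{-1}.
\]
So $\Delta=0$, and $S$ lies in an affine hyperplane $\sum_i a_ix_i=a_0$.
We may assume that $a_1=1$ and $\abs{a_i}\leq 1$ for $2\leq i\leq n$.

If $D$ is a child such that $3D$ meets this hyperplane, then its center $z$ satisfies $\abs{\sum_ia_iz_i-a_0}\leq\frac{3n}{2}\abs{D}$.
This happens for at most $3n+1$ children in each of the $N^{n-1}$ rows parallel to the first axis.
Moreover, at most $2nN^{n-1}$ children touch the boundary of $C$.
All the others are good, and $(5n+1)N^{n-1}\leq N^n/2$.
\end{proof}

\begin{lemma}[Limits of good cubes]
\label{bad}
Let $C_m$ be a cube of level $m$ and, for each $j>m$, let $C_j$ be a good child of $C_{j-1}$.
Then the point $x$ common to these cubes is $\beta$-badly approximable, with $\beta=\kappa N^{-m-1}$.
\end{lemma}
\begin{proof}
Given $w\in\Q^n$, define the integer $j$ by $N^{-j-1}<\beta H(w)^{-\omega}\leq N^{-j}$.
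Then $j>m$ and $\abs{C_j}<N\beta H(w)^{-\omega}\leq\kappa H(w)^{-\omega}$.
Since $C_j$ is good, $w\notin 3C_j$, and therefore $d(x,w)>N^{-j}\geq\beta H(w)^{-\omega}$.
\end{proof}

\section{A Cantor set of exactly approximable points}

Let $\psi$ be as in Theorem~\ref{thm:main}.
For $w\in\Q^n$, set $\rho(w)=\psi(H(w))$, and let $B_w$ be the open ball with center $w$ and radius $\rho(w)$.
As $\psi$ is non-increasing, $x$ belongs to $W(c\psi)$ if and only if $d(x,w)<c\rho(w)$ for infinitely many $w\in\Q^n$.

By assumption, for each $\varepsilon>0$, one has
\begin{equation}
\label{decay}
\rho(w)\leq\varepsilon H(w)^{-\omega}
\end{equation}
whenever $H(w)$ is large enough or, equivalently, whenever $\rho(w)$ is small enough.
If $D$ is good, then every rational point $w\in 3D$ has $H(w)^{-\omega}\leq\abs{D}/\kappa$.
Taking $\varepsilon=\frac{\kappa}{2N}$ in~\eqref{decay}, we may therefore fix $\ell_0\geq 0$ such that every good cube $D$ of level greater than $\ell_0$ satisfies
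\begin{equation}
\label{small}
\rho(w)\leq\frac{\abs{D}}{2N}\quad\mbox{for all}\ w\in 3D\cap\Q^n.
\end{equation}

\subsection{A criterion for exact approximation}

Let $0<\delta<1$.
A pair of cubes $(C,D)$ with $D\subsetneq C$ is called a \emph{$\delta$-jump} if there is a rational point $v$ with $\rho(v)\leq\abs{C}$ such that:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} every $y\in D$ satisfies $(1-\delta)\rho(v)<d(y,v)<\rho(v)$;
\item\label{B} every rational point $w\neq v$ with $\rho(w)\leq\abs{C}$ and $B_w\cap D\neq\varnothing$ satisfies $\rho(w)\leq\abs{D}/N$.
\end{enumerate}

\begin{lemma}
\label{criterion}
Let $K_0\supset K_1\supset\cdots$ be cubes, with $K_0$ of level $\ell_0$, such that each step $(K_i,K_{i+1})$ is a passage to a good child or a jump.
Assume that there are infinitely many jumps, the $k$-th being a $2^{-k}$-jump.
Then the point $x$ common to all the $K_i$ belongs to $E(\psi)$.
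\end{lemma}
\begin{proof}
Let $v_k$ be the rational point attached to the $k$-th jump.
Then $\rho(v_k)\to 0$, so the sequence $(v_k)$ takes infinitely many values, and by~\ref{A} the ratio $d(x,v_k)/\rho(v_k)$ is less than $1$ and tends to $1$.
It is thus enough to show that only finitely many rational points $w\notin\{v_1,v_2,\dots\}$ satisfy $x\in B_w$.

For such a point $w$, and for every $i\geq 0$,
\[
\rho(w)\leq\abs{K_i}/N\quad\Longrightarrow\quad\rho(w)\leq\abs{K_{i+1}}/N.
\]
Indeed, for a jump this follows from~\ref{B}.
If $K_{i+1}$ is a good child of $K_i$, then $d(x,w)<\rho(w)\leq\abs{K_{i+1}}$, so that $w\in 3K_{i+1}$ and \eqref{small} applies.

Since $\rho(w)>0$ and $\abs{K_i}\to 0$, we must have $\rho(w)>\abs{K_0}/N$.
This bounds the height of $w$, and as $d(x,w)<\psi(1)$, it leaves finitely many possibilities.
\end{proof}

\subsection{Jumps and construction of the Cantor set}

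Proposition~\ref{isolated} shows that a jump is possible after a long run of good children.

\begin{lemma}[Existence of jumps]
\label{jump}
Let $m\geq\ell_0$, $0<\delta<1$ and $\beta=\kappa N^{-m-1}$.
Let $Q$ be an integer, sufficiently large in terms of $n,N,\psi,m,\delta$, and let $\ell$ be the largest integer such that
\[
2\beta^{-n}Q^{-\omega}\leq N^{-\ell-1}.
\]
Then $\ell>m$, and for every cube $C$ of level $\ell$ that is a good descendant of a cube of level $m$, there exists a $\delta$-jump $(C,D)$ with $\abs{D}\geq\frac{\delta\psi(Q)}{2N}$.
\end{lemma}
\begin{proof}
Set $\eta=\frac{\delta}{4N^2}$.
Since $\ell$ tends to infinity with $Q$, we may assume that $\ell>m$ and, by~\eqref{decay}, that
\begin{equation}
\label{largeQ}
\rho(w)\leq\eta\,\frac{\beta}{2}H(w)^{-\omega}
\quad\mbox{whenever}\quad\rho(w)\leq N^{-\ell}.
\end{equation}

By Lemma~\ref{branching}, the chain of good children leading to $C$ can be continued forever, and by Lemma~\ref{bad} its limit $x$ is $\beta$-badly approximable.
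As $x$ lies in a good child of $C$, the cube $C$ contains the closed ball of radius $\abs{C}/N$ around $x$.
Let $v$ be the rational point given by Proposition~\ref{isolated} for $x$ and $Q$.
Then $d(x,v)\leq\frac{\abs{C}}{2N}$, so $v\in C$.
Applying \eqref{small} to the good cube $C$ gives $\rho(v)\leq\frac{\abs{C}}{2N}$, and hence $B_v\subset C$.

The open box $v+\rho(v)\cdot(1-\delta,1)^n$ lies in $B_v$ and has side $\delta\rho(v)$.
It therefore contains a cube $D$ with
\[
\frac{\delta\rho(v)}{2N}\leq\abs{D}<\frac{\delta\rho(v)}{2}.
\]
Then $D\subsetneq C$, property~\ref{A} holds, and $\abs{D}\geq\frac{\delta\psi(Q)}{2N}$ because $H(v)\leq Q$.

Finally, let $w$ be as in~\ref{B}.
The balls $B_v$ and $B_w$ meet, so \eqref{largeQ} and Proposition~\ref{isolated}\ref{far} yield
\[
\rho(w)\leq\eta\,d(v,w)\leq\eta\,\bigl(\rho(v)+\rho(w)\bigr).
\]
Thus $\rho(w)\leq 2\eta\rho(v)=\frac{\delta\rho(v)}{2N^2}\leq\abs{D}/N$.
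\end{proof}

Fix $\theta$ with $0<\theta<\omega/\lambda_\psi$, or take $\theta=0$ if $\lambda_\psi=+\infty$.
Note that $\theta<1$, since $\lambda_\psi\geq\omega$.
We first choose levels
\[
\ell_0=\ell_0^+<\ell_1^-<\ell_1^+<\ell_2^-<\cdots.
\]
Suppose that $\ell_{k-1}^+$ is known.
For a large integer $Q$, let $\ell_k^-$ be the level given by Lemma~\ref{jump} with $m=\ell_{k-1}^+$ and $\delta=2^{-k}$, and let $\ell_k^+$ be the least integer such that $N^{-\ell_k^+}\leq\frac{\delta\psi(Q)}{2N}$.
The cubes $D$ provided by that lemma then have level in $(\ell_k^-,\ell_k^+]$.
As $Q\to\infty$, all other parameters being fixed,
\[
\ell_k^-=\omega\log_NQ+O(1)
\qquad\mbox{and}\qquad
\ell_k^+=-\log_N\psi(Q)+O(1).
\]
By definition of $\lambda_\psi$, we can thus choose $Q$, large enough for Lemma~\ref{jump}, such that
\begin{equation}
\label{proportion}
\ell_k^--\ell_{k-1}^+\geq\theta\,\ell_k^+.
\end{equation}

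Let $b=\lceil N^n/2\rceil$.
We define finite families $E_\ell$ of cubes of level $\ell$, starting from a family $E_{\ell_0}$ that consists of a single cube.

\begin{description}
\item[Case 1] $\ell_{k-1}^+<\ell\leq\ell_k^-$.\\
For each cube of $E_{\ell-1}$, put $b$ of its good children in $E_\ell$.
\item[Case 2] $\ell_k^-<\ell\leq\ell_k^+$.\\
For each $C\in E_{\ell_k^-}$, fix a $2^{-k}$-jump $(C,D)$ given by Lemma~\ref{jump}, and a good descendant $D'$ of $D$ of level $\ell_k^+$.
For every $\ell$ in the present range, put in $E_\ell$ the cube of level $\ell$ that contains $D'$.
\end{description}

Lemma~\ref{branching} provides the good children required in both cases.
A \emph{branch} is a nested sequence of cubes, one from each $E_\ell$, and we let $E_\infty$ be the compact set of limit points of branches.
If one deletes from a branch the cubes lying strictly between $C$ and $D$ at each jump, the remaining sequence satisfies the assumptions of Lemma~\ref{criterion}.
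Hence
\[
E_\infty\subset E(\psi).
\]

\subsection{Hausdorff dimension}

The mass distribution principle \cite[Chapter~4]{falconer} states that if a compact set carries a Borel probability measure $\mu$ with $\mu(B(x,r))=O(r^\alpha)$ uniformly in $x$ as $r\to 0$, then its Hausdorff dimension is at least $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(\ell)$ be the number of levels in $(\ell_0,\ell]$ that fall under Case~1.
For $\ell_k^-\leq\ell\leq\ell_k^+$, inequality~\eqref{proportion} gives $f(\ell)\geq\theta\ell$.
From $\ell_k^+$ to $\ell_{k+1}^-$, the function $f$ increases by $1>\theta$ at each step.
So $f(\ell)\geq\theta\ell$ for all $\ell\geq\ell_1^-$.

Choose a branch at random, by picking at each level one of the retained children uniformly, and let $\mu$ be the law of its limit point.
The branch passes through a given cube of $E_\ell$ with probability $b^{-f(\ell)}$.
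If $N^{-\ell-1}<r\leq N^{-\ell}$ with $\ell\geq\ell_1^-$, an open ball of radius $r$ meets at most $3^n$ cubes of level $\ell$.
With $\alpha=\theta\log_Nb$, we obtain
\[
\mu(B(x,r))\leq 3^nb^{-f(\ell)}\leq 3^nN^{-\alpha\ell}\leq 3^n(Nr)^\alpha.
\]
Since $f(\ell)\to\infty$, the first inequality shows that $\mu$ has no atoms, so $E(\psi)$ is uncountable.
By the mass distribution principle,
\[
\dim_HE(\psi)\geq\alpha\geq\theta\,(n-\log_N2).
\]
Letting $N\to\infty$ and $\theta\to\omega/\lambda_\psi$, we find $\dim_HE(\psi)\geq\frac{n+1}{\lambda_\psi}$.

The upper bound is the usual covering argument.
If $0<\tau<\lambda_\psi$, then for every large $q_0$, the set $W(\psi)\cap[0,1]^n$ is covered by a family containing $O(q^n)$ balls of radius $q^{-\tau}$ for each $q\geq q_0$.
The series $\sum_qq^{n-\tau s}$ converges for $s>\frac{n+1}{\tau}$, and $W(\psi)$ is invariant under integer translations.
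Therefore $\dim_HE(\psi)\leq\dim_HW(\psi)\leq\frac{n+1}{\lambda_\psi}$.
\end{proof}

\section*{Conclusion}

We end with two comments on the scope of the argument.

\bigskip
\noindent\textbf{Other targets and other norms.}
The position of the box $(1-\delta,1)^n$ in the proof of Lemma~\ref{jump} matters only for property~\ref{A}.
At the $k$-th jump, one may use instead any open box of side $\delta_k<1$ inside the unit ball.
So, given non-empty open subsets $U_1,U_2,\dots$ of the unit ball, the same proof produces a set of dimension $\frac{n+1}{\lambda_\psi}$ of points $x$ with the following property: up to finitely many exceptions, the solutions of $d(x,v)<\rho(v)$ are the terms of a sequence $(v_k)$ satisfying $H(v_k)\to\infty$ and $x-v_k\in\rho(v_k)U_k$.

In particular, one recovers Theorem~\ref{thm:main} for an arbitrary norm $\norm{\cdot}'$, an extension pointed out in~\cite{bs}.
After multiplying $\norm{\cdot}'$ and $\psi$ by the same constant, one may assume $\norm{\cdot}'\geq\norm{\cdot}$, and it suffices to take $U_k=\{z\ |\ 1-2^{-k}<\norm{z}'<1\}$.

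\bigskip
\noindent\textbf{Matrices and inhomogeneous approximation.}
Proposition~\ref{isolated} relies on the fact that the multiples of a rational point form a finite cyclic group modulo $\Z^n$.
It is a statement about homogeneous simultaneous approximation, and we make no claim here about the more general settings studied in~\cite{hlw}.

\end{document}
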